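\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\md}{mode}

\title{Bernoulli and Exotic Stationary States of the Toom Interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Toom interface, a one dimensional spin exchange process with jumps of unbounded range. Crawford, De Roeck and Kozma proved that an invariant measure on $\Z$ is a mixture of Bernoulli measures if the length $l_x$ of the constant block to the left of $x$ has bounded moments of order $1+\eps$. They left open whether any such condition is needed. We show that $\liminf_{x\to-\infty}\E l_x/|x|=0$ suffices, and so does translation invariance with no moment assumption. We then show that some condition is needed. There are non-Bernoulli invariant measures with bounded moments of every order less than one, and others with $\E l_x=O(|x|\log^2|x|)$. The same construction shows that the dynamics has more than one solution from every initial configuration. Finally, we prove that at distance $x$ from the wall the stationary measure on the half line is close to Bernoulli in total variation on windows of length $o(\sqrt x/\log^6x)$.
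\end{abstract}

\section{Introduction}

This paper is about the particle system which Derrida, Lebowitz, Speer and Spohn \cite{DLSS} derived for the boundary between the two phases of Toom's cellular automaton at weak noise. Fix $\la_+,\la_->0$ with $\la_++\la_-=1$. Each site carries a spin $\si(x)=\pm1$, and at rate $\la_s$ each spin of sign $s$ trades places with the nearest opposite spin on its right.

On $\N=\{1,2,\dots\}$ the first $L$ spins form an irreducible Markov chain for each $L$, so there is a unique stationary measure $\mu_\infty$. On $\Z$ the product measures $\Ber_p$, in which each spin is $+1$ with probability $p\in(0,1)$, are invariant. However, the dynamics on $\Z$ is delicate. Let $l_x\in\N\cup\{\infty\}$ be the length of the longest constant stretch of spins ending at $x-1$. Any of these $l_x$ spins may jump to $x$, so the flip rates are unbounded and the standard existence and uniqueness theory does not apply.

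The rigorous study of the model began with Crawford, De Roeck and Kozma \cite{CDK}; see also \cite{CD} for central limit theorems. Besides a mixing time bound, \cite{CDK} contains two theorems on stationary states. The first, \cite[Theorem 2.7]{CDK}, says that a stationary, regular Toom process on $\Z$ with
\begin{equation}\label{eq:old}
\sup_{x\in\Z}\E\big[l_x^{1+\eps}\big]<\infty\qquad\text{for some }\eps>0
\end{equation}
is distributed as a mixture of Bernoulli measures. The second, \cite[Theorem 1.2]{CDK}, says that $\mu_\infty$ seen from $x$ converges weakly to a Bernoulli measure as $x\to\infty$, with no rate. That paper leaves open whether ``exotic'' invariant measures, other than Bernoulli mixtures, exist. It also asks for an initial configuration from which uniqueness fails with positive probability. We strengthen both theorems and answer both questions.

Precise definitions are given in \S\ref{S:dyn}. Our notion of an invariant measure includes those considered in \cite[Theorem 2.7]{CDK}. Put
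\[
\Phi_n(\mu)=\E_\mu\big[\,l_{-n}\,;\ \si\text{ is not constant on }[-n-1,n]\,\big].
\]
Up to a constant factor, this is the rate at which spins from outside $[-n,n]$ initiate an exchange with a spin inside it.

\begin{theorem}\label{T:class}
An invariant measure $\mu$ on $\{\pm1\}^\Z$ is a mixture of Bernoulli measures if and only if $\liminf_{n\to\infty}\Phi_n(\mu)/n=0$. In particular, it is such a mixture if
\[
\liminf_{x\to-\infty}\frac{\E_\mu[l_x]}{|x|}=0,
\]
or if it is translation invariant.
\end{theorem}

It is natural to hope that no hypothesis is needed. For the nearest neighbor long range exclusion process, which includes the degenerate case $\la_-=0$, monotonicity singles out one version of the dynamics, and all its invariant measures are exchangeable \cite[Theorem 1.6]{AG}. For Toom processes as defined in \cite{CDK}, the invariant measures turn out to be weakly dense among all probability measures.

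\begin{theorem}\label{T:exotic}
Let $n\ge1$, $\eps\in(0,1)$, and let $\pi$ be any probability measure on $\{\pm1\}^{[-n,n]}$. There is a stationary, regular Toom process on $\Z$, in the sense of \cite{CDK}, whose law $\mu$ satisfies $\|\mu|_{[-n,n]}-\pi\|\le\eps$ and $\E_\mu[l_x]<\infty$ for all $x$. In addition, either one of the following can be arranged.
\begin{enumerate}
\item[(a)] $\sup_{x\in\Z}\E_\mu[\varphi(l_x)]<\infty$, where $\varphi\ge0$ is any given nondecreasing function with $\varphi(l)=o(l)$.
\item[(b)] $\E_\mu[l_x]=O(|x|\log^2|x|)$ as $|x|\to\infty$.
\end{enumerate}
\end{theorem}

Here $\|\cdot\|$ denotes total variation distance. Thus among uniform moment conditions such as \eqref{eq:old}, the first moment is the exact threshold. The growth rate allowed in Theorem \ref{T:class} is optimal up to a factor $\log^2|x|$. The construction also gives the following.

\begin{theorem}\label{T:nonunique}
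For every $\eta\in\{\pm1\}^\Z$ there are two Toom processes started from $\eta$, each a nonanticipating function of the Poisson clocks, which have different laws.
\end{theorem}

Our last result concerns the half line. It replaces weak convergence by convergence in total variation, at a polynomial rate and on growing windows.

\begin{theorem}\label{T:half}
Let $p\in(0,1)$ solve $((1-p)/p)^2=\la_+/\la_-$. There is $C=C(\la_+)$ such that for all $x\ge2$ and $\ell\ge1$, with $I=[x+1,x+\ell]$,
\[
\big\|\mu_\infty|_I-\Ber_p|_I\big\|\le C\,\frac{\sqrt{\ell+\log x}\,\log^3x}{x^{1/4}} .
\]
\end{theorem}

When $\la_+=\frac12$, the variance of $\sum_{y\le L}\si(y)$ under $\mu_\infty$ is predicted to be $L^{1/2+o(1)}$ \cite{DLSS,PBMH}. Granting this, the spin sum distinguishes $\mu_\infty$ from $\Ber_p$ on windows of length $x^{1/2+\delta}$, so the window exponent $\frac12$ cannot be improved. When $\la_+\ne\frac12$, the corresponding prediction \cite{DLSS,BFLS} suggests the exponent $\frac23$, which we do not reach.

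Two questions on $\Z$ are also left open. One is the logarithmic gap between Theorems \ref{T:class} and \ref{T:exotic}(b). The other arises because in our exotic processes the spins far to the left react to the clocks on their right. We do not know whether exotic processes exist if this is forbidden.

\subsection{Proof ideas}

We regard an exchange as a signal which is emitted at one site and absorbed at another. The marginal of an invariant measure on a finite interval is then stationary for a finite Markov chain which receives signals at its left end. With suitable constant input rates this chain preserves $\Ber_p$. All our estimates are made on such finite chains.

\begin{proof}[Sketch of a proof of Theorem \ref{T:class}]
We use the coupling of \cite{CDK}, and the strategy, going back to Liggett \cite{Lig}, of showing that $\mu$ is ordered with respect to every $\Ber_p$. As in the heuristics of \cite{BFLS}, it helps to let space play the role of time. We list the signs of the discrepancies that arrive at $x$ and count the changes of sign in this list. The rate of sign changes is nonincreasing in $x$, and we show that it is small wherever annihilations are rare. If $\Phi_n=o(n)$, annihilations are rare somewhere far to the left, so there are no sign changes near the origin.
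\end{proof}

\begin{proof}[Sketch of a proof of Theorems \ref{T:exotic} and \ref{T:nonunique}]
Suppose we could inject signals into an interval $W$ at infinite speed. Then we could impose any configuration on $W$ without letting a signal out of $W$. A long constant block to the left of $W$ supplies signals at very high speed under the Toom rule itself. So control of $W$ can be traded for control of a larger interval, in which the injected signals never reach $W$. Repeating this pushes the injected signals off to $-\infty$, and in the limit every flip obeys the Toom rule. Each level keeps a copy of the intended state of the previous level, which prevents errors from accumulating and makes the limit Markov.
\end{proof}

A hierarchy in which each level simulates the previous one is familiar from the work of G\'acs \cite{Gacs}. A continuum analogue of Theorem \ref{T:nonunique} is the nonuniqueness of locally bounded entropy solutions of scalar conservation laws \cite{GP}.

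\begin{proof}[Sketch of a proof of Theorem \ref{T:half}]
Let $g(a)$ be the relative entropy of $\mu_\infty|_{[a,2x]}$ with respect to $\Ber_p$. An entropy production argument in the spirit of \cite{GPV}, combined with Yau's logarithmic Sobolev inequality \cite{Yau}, bounds $g(a)$ in terms of the information carried by the signals entering at $a$. That information is in turn bounded by the decrease of $g$ just before $a$. The resulting recursion produces a site $a\le x$ at which the input is almost that of the Bernoulli chain.
\end{proof}

After \S\ref{S:dyn}, the three sections \S\ref{S:class}, \S\ref{S:exotic} and \S\ref{S:half} can be read in any order. The proofs of two lemmas are postponed to \S\ref{S:aux}.

\section{The Dynamics and the Coupling}\label{S:dyn}

Intervals of sites are intervals of $\Z$. We write $\la_*=\min(\la_+,\la_-)$. Constants $C,c$ may depend on $\la_\pm$, and on $p$ when a density has been fixed.

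\subsection{Signals and Toom processes}

Each site $x$ has two independent Poisson \emph{clocks} $(x,s)$, $s=\pm$, of rates $\la_s$. If $(x,s)$ rings and $\si(x)=-s$, nothing happens. If $\si(x)=s$, the spin at $x$ flips and a \emph{signal} of sign $s$ arrives at $x+1$. A signal of sign $s$ which arrives at $y$ \emph{passes} instantly to $y+1$ if $\si(y)=s$. Otherwise it is \emph{absorbed}, and $\si(y)$ becomes $s$. A signal which is never absorbed is lost. This defines a map $T_r$ for every clock $r$, on configurations on any interval containing the site of $r$.

Let $l^s_x=l_x\mathbf 1\{\si(x-1)=s\}$. Signals of sign $s$ arrive at $x$ at rate $\la_sl^s_x$. On an interval with a left endpoint, $l_x$ counts only sites of the interval.

\begin{definition}
A Toom process on $\Z$ is a c\`adl\`ag process in $\{\pm1\}^\Z$, adapted to a filtration for which the clocks are Poisson processes, with the following almost sure property: $\si_t=T_r\si_{t-}$ if the clock $r$ rings at time $t$, and $\si_t=\si_{t-}$ if no clock rings at time $t$. A measure $\mu$ is invariant if some Toom process has law $\mu$ at every time.
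\end{definition}

More is required in \cite[Definitions 2.1, 2.2, 2.4, 2.5]{CDK}. There $\si_t=F_t(\si_0,\omega)$ is a function of $\si_0$ and of the clocks $\omega$ up to time $t$. The process is \emph{stationary} if it preserves the law of $\si_0$ and almost surely
\begin{equation}\label{eq:semigroup}
F_{t+u}(\si_0,\omega)=F_u(F_t(\si_0,\omega),S_t\omega),
\end{equation}
where $S_t$ is the time shift. It is \emph{regular} if each $F_t$ is a limit in probability of maps that are continuous in the first argument. Regularity is in fact automatic. By martingale convergence, $F_t(\si_0,\omega)(x)$ is the limit as $L\to\infty$ of the sign of its conditional expectation given $\omega$ and $\si_0|_{[-L,L]}$.

There is also one difference of convention: in \cite{CDK} an update whose signal would never be absorbed is suppressed. This is immaterial provided that, almost surely,
\begin{equation}\label{eq:tail}
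\text{for Lebesgue almost every $t$, $\si_t$ is not constant on any half line $[x,\infty)$,}
\end{equation}
since then no clock rings at an exceptional time. For a stationary process, \eqref{eq:old} implies \eqref{eq:tail} by Fatou's lemma. All the processes we construct satisfy \eqref{eq:tail} as well.

\subsection{Driven chains}

Let $\Lambda$ be a finite interval and let $\alpha_\pm:\{\pm1\}^\Lambda\to[0,\infty)$. The \emph{driven chain} on $\Lambda$ evolves by the clocks in $\Lambda$, and in addition a signal of sign $s$ arrives at $\min\Lambda$ at rate $\alpha_s(\xi)$ when the state is $\xi$. The value of $\alpha_s$ at the constant configuration $\xi\equiv s$ has no effect on the spins.

\begin{lemma}\label{L:restrict}
Let $\mu$ be an invariant measure on $\Z$, or let $\mu=\mu_\infty$ and $\Lambda\subset\N$. With $a=\min\Lambda$, put
\[
\alpha_s(\xi)=\la_s\,\E_\mu\big[l^s_a\,\big|\,\si|_\Lambda=\xi\big]
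\]
if $\xi\not\equiv s$ and $\xi$ has positive probability, and $\alpha_s(\xi)=0$ otherwise. If these rates are finite, then $\mu|_\Lambda$ is stationary for the driven chain.
\end{lemma}

\begin{proof}
Let $f$ be a function of the spins in $\Lambda$. Then $f(\si_1)-f(\si_0)$ is the sum of $f(T_r\si_{t-})-f(\si_{t-})$ over all rings in $(0,1]$. A ring of $(x,s)$ with $x<a$ sends a signal into $\Lambda$ exactly when $a-x\le l^s_a$, and this has no effect if $\si|_\Lambda\equiv s$. By hypothesis the sum is therefore absolutely convergent in expectation. Taking expectations shows that the generator of the driven chain, applied to $f$, has mean zero under $\mu$.
\end{proof}

For $\Lambda=[-n,n]$, the mean input rate $\E_\mu[\alpha_++\alpha_-]$ is at most $\Phi_n(\mu)$.

For $p\in(0,1)$, the \emph{$p$-chain} is the driven chain with the constant rates
\[
\alpha_+=\la_+\frac p{1-p},\qquad \alpha_-=\la_-\frac{1-p}p .
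\]
Let $\theta(u,\ell)$ be the probability that a Poisson variable of mean $u$ is less than $\ell$. The next lemma is proved in \S\ref{S:aux}.

\begin{lemma}\label{L:ref}
The measure $\Ber_p$ is stationary for the $p$-chain. In the stationary $p$-chain, let $\mathcal G_t$ be generated by the spins in an interval $I\subset\Lambda$ at times up to $t$. Then
\[
\big\|\Pr(\si_{t+u}|_I\in\cdot\mid\mathcal G_t)-\Ber_p|_I\big\|\le\theta(u,|I|).
\]
\end{lemma}

\subsection{The coupling}

Following \cite{CDK}, we couple two driven chains $\si,\si'$ on $\Lambda$ by giving them the same clocks. Unless stated otherwise, their inputs arrive separately. By time averaging, any two stationary laws are the marginals of a stationary law of the coupled chain.

Put $D=(\si-\si')/2$. A site with $D(y)=c\ne0$ holds a \emph{discrepancy} of sign $c$. A signal arriving at $y$ is \emph{common} if it arrives in both chains at once, and \emph{lone} otherwise. A lone signal of sign $s$ has \emph{charge} $s$ if it belongs to $\si$, and charge $-s$ if it belongs to $\si'$. The definitions give the following two rules.

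\begin{enumerate}
\item[(C1)] Suppose a lone signal of charge $c$ arrives at $y$. If $D(y)=c$, it passes. If $D(y)=0$, it either passes or is absorbed, and in the latter case $D(y)$ becomes $c$. If $D(y)=-c$, it is absorbed and $D(y)$ becomes $0$. The last event is an \emph{annihilation} at $y$.
\item[(C2)] Suppose a clock at $y$ rings, or a common signal arrives at $y$. If $D(y)=0$, it remains $0$ and no lone signal leaves $y$. If $D(y)=c\neq0$, it becomes $0$ and a lone signal of charge $c$ arrives at $y+1$.
\end{enumerate}

Fix $T$, and let $w_y$ be the word formed by the charges of the lone signals that arrive at $y$ during $(0,T]$, in order of arrival. We read the value $0$ of $D$ as the empty word.

\begin{lemma}\label{L:word}
For $x\le y$, the word $w_{y+1}D_T(y)\cdots D_T(x)$ is obtained from $D_0(y)\cdots D_0(x)w_x$ by successively deleting pairs of adjacent opposite letters, one pair for each annihilation in $[x,y]$.
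\end{lemma}

\begin{proof}
For $y=x$, consider at time $t$ the word consisting of the charges that have left $x$, then $D_t(x)$, then the charges still to arrive at $x$. By (C1) and (C2), it changes only at an annihilation, when it loses an adjacent opposite pair. The general case follows by induction on $y$.
\end{proof}

An interval $I$ is \emph{swept} during a period of time if its sites can be assigned ring times in that period which increase from left to right. For a period of length $u$ this fails with probability $\theta(u,|I|)$. The following is the argument behind the mixing time bound of \cite{CDK}.

\begin{lemma}\label{L:sweep}
Let $u\le T$. Suppose that $I$ is swept during $(0,u]$ and that no lone signal of charge $c$ arrives at $\min I$ during $(0,T]$. Then $I$ holds no discrepancy of sign $c$ during $[u,T]$.
\end{lemma}

\begin{proof}
Once a site receives no more charges $c$, after its next ring it neither holds a discrepancy $c$ nor sends out a charge $c$. Apply this to the sites of $I$ from left to right.
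\end{proof}

We also record that block lengths cause no trouble towards $+\infty$. The proof is in \S\ref{S:aux}.

\begin{lemma}\label{L:right}
If $\mu$ is invariant and $\E_\mu[l_0]<\infty$, then $\sup_{x\ge0}\E_\mu[l_x]<\infty$.
\end{lemma}

\section{Invariant Measures on $\Z$}\label{S:class}

In this section $(\si,\si')$ is a stationary coupling of an arbitrary driven chain $\si$ with the $p$-chain $\si'$, the latter having law $\Ber_p$. Let $a_y$ be the mean rate of annihilations at $y$. Comparing lengths in Lemma \ref{L:word} and letting $T\to\infty$ gives
\begin{equation}\label{eq:suma}
2\sum_{y\in\Lambda}a_y\le\text{the sum of the mean input rates of $\si$ and $\si'$.}
\end{equation}
Let $Z_y(T)$ be the number of sign changes in $w_y$. By stationarity, $\E Z_y(T)$ is superadditive in $T$ and $1+\E Z_y(T)$ is subadditive. Hence $\kappa_y=\lim_{T\to\infty}\E Z_y(T)/T$ exists, and
\begin{equation}\label{eq:kappa}
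\E Z_y(T)\le\kappa_yT\le1+\E Z_y(T).
\end{equation}
Deleting letters does not create sign changes. So Lemma \ref{L:word} gives $Z_{y+1}(T)\le Z_y(T)+1$, and therefore
\begin{equation}\label{eq:mono}
\kappa_{y+1}\le\kappa_y .
\end{equation}
The main estimate is uniform over all input rates of $\si$.

\begin{proposition}\label{P:local}
For each $p\in(0,1)$ and $\eps>0$ there are $K\in\N$ and $\delta>0$, depending only on $p,\eps,\la_\pm$, such that if $[x-K,x+K]\subset\Lambda$ and $\sum_{y=x}^{x+K}a_y\le\delta$, then $\kappa_x\le\eps$.
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{T:class}]
Let $n\to\infty$ along a sequence with $\Phi_n=o(n)$. Let $\si$ be the stationary driven chain on $[-n,n]$ given by Lemma \ref{L:restrict}, and couple it to the $p$-chain. By \eqref{eq:suma}, $\sum_ya_y=o(n)$. So for fixed $K,\delta$ and large $n$, some interval $[x,x+K]\subset[-n/2,-n/4]$ has total annihilation rate at most $\delta$. By Proposition \ref{P:local} and \eqref{eq:mono}, $\kappa_x\to0$ for every fixed $x$ and $p$.

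Fix an interval $I\ni0$ with left endpoint $x$. Choose $T=T_n\to\infty$ so slowly that $T\kappa_x\to0$ for every rational $p\in(0,1)$. By \eqref{eq:kappa}, with probability tending to one, the charges arriving at $x$ during $(0,2T]$ all have one sign and $I$ is swept during $(0,T]$. By Lemma \ref{L:sweep}, on this event either $\si_t\ge\si_t'$ on $I$ for all $t\in[T,2T]$, or $\si_t\le\si'_t$ on $I$ for all $t\in[T,2T]$.

For nonempty $A\subset I$, let $X_A$ be the fraction of $[T,2T]$ during which $\si\equiv+$ on $A$, and define $X'_A$ in the same way from $\si'$. We have shown that
\[
\Pr\big((X_{\{0\}}-X'_{\{0\}})(X_A-X'_A)\ge0\big)\to1 .
\]
By Lemma \ref{L:ref}, the variance of $X_A'$ is at most $\frac2T\int_0^\infty\theta(u,|I|)\,du=2|I|/T$. So $X'_A\to p^{|A|}$ in probability. The law of $(X_A)_{A\subset I}$ does not depend on $p$. Let $(Y_A)$ be a subsequential limit in law and let $\Theta=Y_{\{0\}}$. Almost surely $(\Theta-p)(Y_A-p^{|A|})\ge0$ for all rational $p\in(0,1)$, which forces $Y_A=\Theta^{|A|}$. Since $\E X_A=\mu(\si\equiv+\text{ on }A)$ for every $n$,
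\[
\mu(\si\equiv+\text{ on }A)=\E[\Theta^{|A|}],\qquad A\subset I .
\]
As $I$ is arbitrary, $\mu$ is exchangeable, and de Finetti's theorem shows that it is a mixture of Bernoulli measures.

It remains to prove that $\Phi_n(\mu)=o(n)$ for every translation invariant $\mu$; this also gives the converse implication. Let $\rho_x$ be the distance from $x$ to the nearest opposite spin on its right. Then $\Phi_n$ is the expected number of $x<-n$ with $x+\rho_x\in[-n,n]$. Hence
\[
\Phi_n(\mu)=\sum_{1\le k<\infty}\min(k,2n+1)\,\mu(\rho_0=k),
\]
which is $o(n)$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:local}]
Let $T\ge1$, and write $Z=Z_x(T)$, $V=[x,x+K]$ and $a_V=\sum_{y\in V}a_y$.

\paragraph{Step 1: reduction to one sign change.}
Let $A$ be the number of annihilations at $x$ during $(0,T]$. Let $H$ be the number of times in $(0,T]$ at which a clock at $x$ rings or a signal of $\si'$ arrives at $x$. The intensity of $H$ is at most $C+l_x(\si')$, so $\E[H^2]\le CT^2$.

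Cut $(0,T]$ at these at most $A+H$ times. Inside each piece, $\si'(x)$ is constant and all arrivals at $x$ are lone signals of $\si$. Three such arrivals with signs $s,-s,s$ would flip $\si(x)$ in both directions, and one of the flips would be an annihilation. So each piece contributes at most two runs to $w_x$, while each cut contributes at most one letter. Thus $Z\le3(A+H)+1$. By \eqref{eq:kappa} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:step1}
\kappa_x\le\frac1T+3a_x+C\sqrt{\Pr(Z\ge1)} .
\end{equation}

\paragraph{Step 2: discrepancies stay in $V$.}
Let $b=\lceil K^{1/3}\rceil$ and $\rho=\max(p,1-p)$. Let $\mathcal B$ be the event that, at some time in $[0,T]$, $\si'$ is constant on $b$ consecutive sites of $[x-K,x+K]$. A given set of $b$ consecutive sites is constant at a given time with probability at most $2\rho^b$. It can cease to be constant only through a ring inside it or a signal from the left. The rate of such signals has bounded mean and is independent of the spins in the set. Counting these exits, and the state at time $T$, gives $\Pr(\mathcal B)\le CKTb\rho^b$.

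Let $\tau$ be the first time at which such a constant stretch is present or an annihilation occurs in $V$. We claim that before $\tau$, if a lone signal of charge $c$ arrives at $y$ and $[y,y+b-1]\subset V$, then immediately afterwards $[y,y+b-1]$ holds a discrepancy $c$. If the signal is absorbed there, this follows from (C1). Otherwise the chain carrying it is constant on these $b$ sites. That chain must be $\si$, so $\si\equiv c$ there. Since $\si'$ is not constant there, the claim follows.

Starting from the first arrival of a charge $c$ at $x$, follow the position $Y$ of the leftmost discrepancy $c$ in $V$. Stop at time $\tau\wedge T$, or when $Y>x+K-b$. Initially $Y<x+b$. By (C1) and (C2), $Y$ can increase only if a clock at $Y$ rings or a common signal arrives at $Y$. Either requires a ring in $[Y-b+1,Y]$, and by the claim $Y$ then increases by at most $b$. So the total increase has mean at most $b^2T$, and the probability of stopping with $Y>x+K-b$ is at most $(b+b^2T)/(K-b)$.

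If $Z\ge1$, both charges arrive at $x$. Writing $\mathcal E$ for the event that $V$ holds discrepancies of both signs at time $T$, we obtain, for large $K$,
\begin{equation}\label{eq:step2}
\Pr(Z\ge1)\le CKTb\rho^b+CTK^{-1/3}+Ta_V+\Pr(\mathcal E).
\end{equation}

\paragraph{Step 3: opposite discrepancies annihilate.}
This step is a version of \cite[Lemma 3.5]{CDK}. Suppose $V$ holds both signs. Choose $y<z$ in $V$ with $D(y)=c$, $D(z)=-c$ and $D=0$ in between. Let $y_t$ be the position of the rightmost discrepancy to the left of $z$ at later times, up to the first annihilation in $V$ or the first ring in $(y_t,z]$.

During this period every signal leaving $y_t$ is lone and has charge $c$, so it cannot pass $z$. Therefore the discrepancy at $z$ stays in place, $y_t$ is nondecreasing, and $D(y_t)=c$. Each ring at $y_t$ either increases $y_t$ or causes an annihilation at $z$. Rings at $y_t$ have rate $1$, and rings in $(y_t,z]$ have rate at most $K$. So with probability at least $c_K=e^{-K}(1-\theta(1,K))$ an annihilation occurs in $V$ within unit time. By stationarity, $\Pr(\mathcal E)\le a_V/c_K$.

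To finish, insert this in \eqref{eq:step2} and \eqref{eq:step1}. Choose first $T$ large, then $K$ large, and then $\delta$ small.
\end{proof}

\section{Exotic Processes}\label{S:exotic}

\subsection{Machines}

We first describe how to \emph{rewrite} a configuration $\zeta$ on a finite interval $W$ into another configuration $\xi$ by sending signals into $W$ from the left. If $\zeta\ne\xi$, let $y$ be the rightmost site at which they differ and put $\md(\zeta,\xi)=\xi(y)$. Put $\md(\xi,\xi)=0$. Send a signal of sign $\md(\zeta,\xi)$, update $\zeta$, and repeat while the mode is nonzero.

No signal passes $y$. The signals have one sign, and are absorbed at distinct sites, until $y$ flips. We call these signals a \emph{burst ending at $y$}. At that moment $\zeta\equiv\xi(y)$ on all sites up to $y$. So the mode changes, and the next burst, if there is one, ends in the next constant block of $\xi$ to the left. In particular, a burst has at most $|W|$ signals, and different bursts end in different constant blocks of $\xi$.

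\begin{definition}
A machine $M$ consists of the following data:
\begin{itemize}
\item a finite interval $W$, and a nonempty set $S$ of configurations on $W$, called states, all of which begin with $+-$;
\item a final segment $W^\circ$ of $W$, called the core, which may be empty and does not contain the first two sites;
\item a state $\Psi(\xi,r)\in S$ for each $\xi\in S$ and each clock $r$ in $W$, such that $\Psi(\xi,r)=T_r\xi$ on $W^\circ$.
\end{itemize}
The machine runs by jumping from $\xi$ to $\Psi(\xi,r)$ when $r$ rings.
\end{definition}

We think of such a jump as the Toom update $T_r$, followed by an instantaneous rewriting of $T_r\xi$ into $\Psi(\xi,r)$. If this rewriting is nonempty, we call it a \emph{correction}. Let $\beta(M)$ be the largest number of bursts in a correction. Given a stationary law of $M$, let $\varrho(M)$ be the mean rate of corrections. Let $j_x(M)$ be the mean rate at which signals arrive at $x$, counting both Toom updates and corrections.

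\subsection{Extending a machine}

Given $M$ and a large integer $N$, we build a machine $M'$ in which the corrections of $M$ are carried out by Toom updates. Its interval $W'$ consists of four parts. From left to right, they are a \emph{register} $R$ of length $2|W|+2$, a \emph{gun} $B$ of length $N$, the interval $W$, and one extra site. The core of $M'$ is $W$ together with the extra site.

In every state of $M'$ the register displays a state $\xi\in S$, the \emph{target}. It is written as $+-$ followed by the pairs $\xi(y),-\xi(y)$ for $y\in W$. We write $\zeta$ for the actual configuration on $W$. The \emph{mode} of the state is $\md(\zeta,\xi)$. We say that $M'$ is \emph{at rest} if the mode is $0$, and \emph{active} otherwise.

The \emph{standard pattern} of the gun in mode $s=\pm$ is the constant configuration $s$. In mode $0$ it is a \emph{rest pattern}, which comes with a set of \emph{safe} configurations. We use one of two choices, according to the part of Theorem \ref{T:exotic} being proved.

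\begin{enumerate}
\item[(a)] The rest pattern is alternating, and it is the only safe configuration.
\item[(b)] Here $N=2^{h+1}-2$, with $h\ge2$ and $2^{h+1}\ge|R|$. Divide $B$, from right to left, into intervals $J_1,\dots,J_h$ with $|J_i|=2^i$. The rest pattern equals $(-1)^i$ on $J_i$. A configuration is safe if every $J_i$ contains a spin $(-1)^i$.
\end{enumerate}

In a safe gun of type (b), no signal can pass all of two consecutive intervals $J_i$. With $J_{h+1}=R$ and $J_{h+2}=\emptyset$, it follows that
\begin{equation}\label{eq:safe}
\text{signals arriving in $J_i$ come from $J_i\cup J_{i+1}\cup J_{i+2}$, which has at most $7\cdot2^i$ sites.}
\end{equation}
Similarly, for either type, signals enter $W$ from a safe gun at rate at most $6$. A signal which enters $W$ while $M'$ is at rest is called a \emph{leak}.

In mode $s\ne0$, a \emph{hole} is a site of $B$ with spin $-s$. In this mode a ring is an \emph{accident} if its clock lies in $W'\setminus B$, or is $(x,-s)$ with $x$ a hole. All other rings in this mode are \emph{ordinary}.

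When a clock $r$ in $W'$ rings, $M'$ does the following.
\begin{enumerate}
\item Apply $T_r$ to the whole configuration on $W'$.
\item If $r$ lies in $W$, replace the old target $\xi$ by $\Psi(\xi,r)$; otherwise keep it. Write the target in the register.
\item \emph{Reset} the gun to the standard pattern of the new mode in each of three cases: the mode has changed; the ring was an accident; the new mode is $0$ and the gun is not safe.
\end{enumerate}
The states of $M'$ are the configurations which can be reached in this way from one with a valid register, arbitrary spins on the core, and the gun in its standard pattern. Note that the gun is always safe at rest. Note also that \emph{the target evolves exactly as $M$ does}, whatever happens to $\zeta$. In particular a stationary law of $M'$ induces one of $M$.

Below, $C_M$ denotes constants that depend on $M$ and $\la_\pm$ but not on $N$.

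\begin{lemma}\label{L:track}
For either type of gun and all large $N$, the following hold.
\begin{enumerate}
\item[(i)] From any initial state and for $T\ge1$, the expected active time in $[0,T]$ and the expected number of accidents in $[0,T]$ are at most $C_MT/N$.
\item[(ii)] If $\zeta=\xi$ on $W^\circ$ initially, this remains true until the first accident. Until then, every signal which reaches $W^\circ$ is caused by a clock of $W$ that rings while $M'$ is at rest.
\item[(iii)] For any stationary law of $M'$ and $x\in W$,
\[
j_x(M')\le j_x(M)+C_M/N+24\cdot\mathbf 1\{x\text{ is one of the first two sites of }W\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the active periods at the accidents, and call the pieces \emph{spells}. During a spell the target is fixed, and every signal entering $W$ has the sign of the current mode. So a spell carries out the rewriting of $\zeta$ into $\xi$, or an initial part of it.

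An ordinary ring either does nothing, or creates a hole and fills the next hole to its right. If there is no such hole, it sends a signal into $W$ instead. Therefore the number of holes equals the number of signals sent into $W$ since the last reset, and this is less than $|W|$ while the burst lasts. Consequently accidents occur at rate at most $C_M$. We also see that ordinary rings never decrease the number of holes in an initial segment of $B$.

(i) Divide $B$ into $|W|$ consecutive parts of length at least $\lfloor N/|W|\rfloor$, numbered from the left. In mode $s$, suppose the first $i-1$ parts contain at least $i-1$ holes, and a clock of sign $s$ rings in part $i$. The site of that clock is then a hole, so the first $i$ parts contain at least $i$ holes. Hence, once clocks of sign $s$ have rung in all the parts in order, the burst has ended or an accident has occurred. This takes mean time at most $|W|/(\la_*\lfloor N/|W|\rfloor)$.

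A spell has at most $|W|$ bursts, so from any state its mean duration is at most $C_M/N$. After time $0$, a spell can be started only by a ring in $W$, a leak or an accident, and these have total rate at most $C_M$. The strong Markov property now gives the bound on the active time. The bound on accidents follows from it.

(ii) A ring in $W$ at rest leads to $\zeta=T_r\xi$ and to the target $\Psi(\xi,r)$, which agree on $W^\circ$. A leak is absorbed in the first two sites of $W$, because they read $+-$. The signals of a spell do not pass the rightmost difference between $\zeta$ and the target, which lies to the left of $W^\circ$.

(iii) The corrections of $M'$ send no signal into $W$. A ring in $W$ at rest, together with the spell it starts, sends to $x$ at most as many signals as $M$ does at that ring. A leak and the spell it starts involve at most four signals, all absorbed in the first two sites. An accident and the spell it starts send at most $1+|W|^2$ signals to $x$, and by (i) accidents have mean rate at most $C_M/N$.
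\end{proof}

The next lemma is needed only for Theorem \ref{T:exotic}(b). We prove it in \S\ref{S:cost}.

\begin{lemma}\label{L:cost}
For a gun of type (b), all large $N$ and any stationary law of $M'$, we have $\varrho(M')\le\log|W'|$ and $\beta(M')\le2\log|W'|$. Moreover, for $x\in R\cup B$ and $d=\max W-x+1$,
\[
j_x(M')\le Cd\,(\varrho(M)+1)(\beta(M)+\log d),
\]
where $C$ is an absolute constant.
\end{lemma}

\subsection{Proofs of Theorems \ref{T:exotic} and \ref{T:nonunique}}

Let $M_0$ be the machine on $W_0=[-n-2,n]$ which never moves. Its states are all configurations beginning with $+-$, its core is empty, and $\Psi(\xi,r)=\xi$. Fix a type of gun and define $M_{k+1}=M_k'$. Take the gun length $N_k$ so large that the relevant lemmas apply and that the constant of Lemma \ref{L:track} satisfies
\begin{equation}\label{eq:Nk}
C_{M_k}/N_k\le\eps2^{-k-1}.
\end{equation}
The intervals satisfy $W_k^\circ\subset W_k\subset W_{k+1}^\circ$, and they increase to $\Z$.

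A \emph{tower} is a sequence $(\xi^k)_{k\ge0}$ in which $\xi^k$ is a state of $M_k$ and is the target of $\xi^{k+1}$. If all the machines run with the same clocks, a tower remains a tower. We call a tower \emph{coherent} if $\xi^{k+1}=\xi^k$ on $W_k^\circ$ for all large $k$.

\begin{lemma}\label{L:limit}
Start from a coherent tower, independent of the clocks. Almost surely the coordinatewise limit $\si_t=\lim_k\xi_t^k$ exists for all $t$. It is a Toom process and satisfies \eqref{eq:tail}.
\end{lemma}

\begin{proof}
Fix $T\ge1$. By Lemma \ref{L:track}(i), \eqref{eq:Nk} and the Borel--Cantelli lemma, only finitely many machines have an accident in $[0,T]$. So there is a random $k_0$ such that Lemma \ref{L:track}(ii) applies throughout $[0,T]$ to $M_k$ and $M_{k+1}$, for every $k\ge k_0$. Hence the limit exists, and
\[
\si_t=\xi^k_t\ \text{ on }W_k^\circ\qquad\text{for all }t\le T,\ k\ge k_0 .
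\]
In particular $\si$ is c\`adl\`ag and jumps only when a clock rings. Suppose $r$ rings at time $t\le T$. For all large $k$ its site lies in $W^\circ_k$, and $\xi^k_t=T_r\xi^k_{t-}$ on $W_k^\circ$ by the definition of a core. Thus $\si_t=T_r\si_{t-}$, and $\si$ is a Toom process.

To prove \eqref{eq:tail}, fix $x$ and increase $k_0$ so that $x\in W_{k_0}^\circ$. A signal of $\si$ which arrives at $x$ by time $T$ is also the signal of a Toom update in $M_k$ for all large $k$. By the second statement of Lemma \ref{L:track}(ii), the same is then true in $M_{k-1},\dots,M_{k_0}$. So the signal comes from $W_{k_0}$, and there are only finitely many such signals.

Let $\tau$ be the minimum of $T$ and the time of the $m$th arrival at $x$. The set of configurations equal to $s$ on $[x,y]$ is left at rate at least $\la_*(y-x)$. It can be entered only through an arrival at $x$ or a ring at $y$. The expected time spent in it before $\tau$ is therefore at most $(1+m+T)/(\la_*(y-x))$. Let $y\to\infty$, and then $m,T\to\infty$.
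\end{proof}

\begin{proof}[Proof of Theorem \ref{T:nonunique}]
Take $n=1$, $\eps=\frac14$ and any state $\xi^0$ of $M_0$. Inductively, let $\xi^{k+1}$ have target $\xi^k$, agree with $\eta$ on $W_{k+1}^\circ$, and have its gun in the standard pattern. This tower is coherent, so Lemma \ref{L:limit} gives a Toom process with $\si_0=\eta$ which is a nonanticipating function of the clocks.

Whenever all of $M_1,M_2,\dots$ are at rest, $\si_t=\xi^0$ on $W_0$. By Lemma \ref{L:track}(i) and \eqref{eq:Nk}, the expected time in $[0,1]$ during which $\si_t(0)\ne\xi^0(0)$ is at most $\frac14$. The two choices of $\xi^0(0)$ therefore give different laws.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exotic}]
Let $\pi_0$ be the law of $+-$ followed by a sample of $\pi$. It is stationary for $M_0$. Given a stationary law $\pi_k$ of $M_k$, start $M_{k+1}$ with a target of law $\pi_k$ and average over time. This gives a stationary law $\pi_{k+1}$ which induces $\pi_k$. By Kolmogorov's theorem there is a random tower with these marginals, and its law is preserved by the evolution.

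Under $\pi_{k+1}$, the machine $M_{k+1}$ is active with probability at most $C_{M_k}/N_k$. Let $K$ be the largest index of an active machine, with $K=0$ if there is none. By \eqref{eq:Nk}, $K<\infty$ almost surely and $\Pr(K>0)\le\eps$. The tower is thus coherent, and its limit satisfies
\begin{equation}\label{eq:display}
\si|_{W_k}=\xi^k\qquad\text{for all }k\ge K .
\end{equation}
Lemma \ref{L:limit} gives a Toom process whose law $\mu$ does not depend on time. By \eqref{eq:display}, $\|\mu|_{[-n,n]}-\pi\|\le\eps$.

By \eqref{eq:display}, the tower is almost surely a Borel function of $\si$. Indeed, $\xi^j$ is obtained from $\si|_{W_k}$, for any large $k$, by passing to the target $k-j$ times. The same function recovers the tower from $\si_t$ at each fixed time $t$. Define $F_t(\si_0,\omega)$ by recovering the tower from $\si_0$, running it for time $t$, and taking the limit. The evolution of towers satisfies the semigroup identity, so $F$ satisfies \eqref{eq:semigroup}. As noted in \S\ref{S:dyn}, $F$ is automatically regular. In view of \eqref{eq:tail}, we have a stationary, regular Toom process in the sense of \cite{CDK}.

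We turn to the block lengths. The Toom updates of $M_k$ send signals to $x$ at rate at least $\la_*l_x(\xi^k)$. Moreover, $x$ is among the first two sites of $W_k$ for at most one $k$. So Fatou's lemma, Lemma \ref{L:track}(iii) and \eqref{eq:Nk} give
\begin{equation}\label{eq:flux}
\la_*\E_\mu[l_x]\le\liminf_{i\to\infty}j_x(M_i)\le j_x(M_k)+25<\infty,\qquad x\in W_k .
\end{equation}
By Lemma \ref{L:right}, $\sup_{x\ge0}\E_\mu[l_x]<\infty$. It remains to prove (a) and (b) for $x<0$.

For (a), use guns of type (a). By \eqref{eq:display}, every site to the left of $W_K$ lies in a register or in an alternating gun, and so has a neighbor of the opposite sign. Hence $l_x\le|W_K|+2$ for all $x<0$, and
\[
\E_\mu[\varphi(l_x)]\le\varphi(|W_0|+2)+\sum_{k\ge0}\frac{C_{M_k}}{N_k}\,\varphi(N_k+3|W_k|+5).
\]
Since $\varphi(l)=o(l)$, we may choose each $N_k$ so large that the $k$th term is at most $2^{-k}$.

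For (b), use guns of type (b). Let $x<0$ lie in $W_{k+1}\setminus W_k$ with $k\ge1$, and let $d=\max W_k-x+1$. Then $|W_k|\le d\le2|x|$. Lemma \ref{L:cost} gives $\varrho(M_k)\le\log d$ and $\beta(M_k)\le2\log d$. Applied once more, it gives $j_x(M_{k+1})\le Cd\log^2d$. Now use \eqref{eq:flux}.
\end{proof}

\subsection{Proof of Lemma \ref{L:cost}}\label{S:cost}

Write $\varrho=\varrho(M)$ and $\beta=\beta(M)$. By Lemma \ref{L:track}(i), we may take $N$ so large that accidents, and the spells they start, contribute at most $1$ to each of the rates of resets below.

Spells started by a ring in $W$ at rest have mean rate at most $\varrho$, and each has at most $\beta$ bursts. Spells started by a leak have mean rate at most $6$, and each has at most two bursts. So the mean rate $r_1$ of resets to a constant pattern satisfies
\[
r_1\le\varrho\beta+13,
\]
and the machine returns to rest at mean rate at most $\varrho+7$.

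Let $r_0$ be the mean rate of resets to the rest pattern. It is finite, since $M'$ is a finite chain. Such a reset is either a return to rest or a \emph{breakdown}, meaning that the gun has become unsafe while at rest. Start from the rest pattern. A Toom update creates at most one spin of the wrong sign in $J_i$. So by \eqref{eq:safe}, a breakdown caused by $J_i$ needs $2^i$ rings in a fixed set of at most $7\cdot2^i$ sites. A Poisson variable of mean $v$ is at least $k$ with probability at most $(ev/k)^k$. Hence the probability that the next reset is a breakdown and occurs within time $1/50$ is at most
\[
\sum_{i\ge1}(7e/50)^{2^i}<\tfrac12 .
\]
Breakdowns which occur more than $1/50$ after the previous reset have mean rate at most $50$. Thus $r_0\le\varrho+7+50+r_0/2$, that is,
\[
r_0\le2\varrho+114 .
\]

A correction of $M'$ requires a reset or a ring in $R\cup W$, so $\varrho(M')\le C_M$. Its bursts end in distinct blocks of the register or of a standard pattern, so $\beta(M')\le|R|+h$. Since $|W'|\ge2^h$, the first two claims follow for large $N$.

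Now let $x\in J_i$, so that $2^i\le d$ and $|W|\le d$. The signals arriving at $x$ are of four kinds.
\begin{itemize}
\item Toom updates at rest contribute at most $7d$, by \eqref{eq:safe}.
\item An ordinary ring whose signal reaches $x$ adds a hole to the left of $x$. This happens at most $|W|$ times between resets, so such rings contribute at most $dr_1$.
\item The Toom updates of accidents contribute at most $1$ when $N$ is large.
\item A burst of a correction sends at most $d$ signals to $x$, and none if it ends to the left of $x$. The number of bursts ending in $[x,\max B]$ is at most $1$ for a reset to a constant pattern, at most $i$ for a reset to the rest pattern, and $0$ if there is no reset. These contribute at most $d(r_1+r_0\log_2d)$.
\end{itemize}
Adding these terms gives the bound for $x\in B$.

For $x\in R$ we have $d\ge N$. Bursts ending in $B$ are bounded as above, with $i=h$. Toom updates and bursts ending in $R$ contribute at most $|R|+|R|^2\varrho(M')\le C_M$, which is at most $d$ for large $N$. \qed

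\section{Proof of Theorem \ref{T:half}}\label{S:half}

We may assume that $x$ is large and $\ell\le x$, since otherwise the bound is trivial. Put $L=2x$, $\mu=\mu_\infty$, $\nu=\Ber_p$ and $q=1-p$. For the value of $p$ in the theorem, both input rates of the $p$-chain equal $\bar\alpha=\sqrt{\la_+\la_-}$. Note also that $\bar\alpha=\la_s\E_\nu[l^s_0]$ for both signs.

For $1\le a\le L$, define functions of the spins in $[a,L]$ by
\[
\alpha^a_s=\la_s\E_\mu\big[l^s_a\,\big|\,\si|_{[a,L]}\big].
\]
By Lemma \ref{L:restrict}, $\mu|_{[a,L]}$ is stationary for the driven chain with these input rates. With $H$ denoting relative entropy, put
\[
g(a)=H\big(\mu|_{[a,L]}\,\big|\,\nu|_{[a,L]}\big),\qquad
e(a)=\sum_{s=\pm}\E_\mu\Big[\alpha_s^a\log\frac{\alpha_s^a}{\bar\alpha}-\alpha^a_s+\bar\alpha\Big].
\]
The function $g$ is nonnegative and nonincreasing, and $g(1)\le CL$.

\begin{proposition}\label{P:entropy}
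There is $a\le L/2$ with $e(a)\le CL^{-1/2}\log^6L$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:half}]
Take this $a$, so that $I\subset[a,L]$. Let $P$ be the law of the driven chain on $[a,L]$ with inputs $\alpha^a_\pm$, started from $\mu$. Let $Q$ be the law of the $p$-chain on $[a,L]$, started from $\nu$. The two chains differ only in their input rates. By the likelihood formula for jump processes, the relative entropy of $P$ with respect to $Q$ on the time interval $[0,T]$ is at most $g(a)+Te(a)$.

Choose $u=C(\ell+\log x)$ such that $\theta(u,\ell)\le1/x$, and let $X_i=\si_{iu}|_I$ for $1\le i\le k$. Write $P_i$ and $Q_i$ for the conditional laws of $X_i$ given $X_1,\dots,X_{i-1}$ under $P$ and $Q$. By Lemma \ref{L:ref}, $\|Q_i-\nu|_I\|\le1/x$. By stationarity, $\E_P[P_i]=\mu|_I$. The chain rule, Pinsker's inequality and Jensen's inequality now give
\[
g(a)+ku\,e(a)\ge\sum_{i=1}^k2\,\E_P\|P_i-Q_i\|^2\ge2k\big(\|\mu|_I-\nu|_I\|-1/x\big)_+^2 .
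\]
Letting $k\to\infty$ yields $\|\mu|_I-\nu|_I\|\le1/x+\sqrt{ue(a)/2}$, which is the claim.
\end{proof}

The proposition rests on two lemmas. Let $n_U$ be the number of $+$ spins in an interval $U$.

\begin{lemma}\label{L:apriori}
With $\mu$-probability at least $1-CL^{-10}$, every interval $U\subset[1,L]$ satisfies
\[
\big|n_U-p|U|\big|\le C\sqrt{|U|\log L}.
\]
\end{lemma}

Fix $b=\lceil C_1\log L\rceil$. We take $C_1$ so large that this event excludes $b$ consecutive equal spins, and that $\max(p,q)^b\le1/L$.

\begin{lemma}\label{L:two}
For $b<a\le L/2$ and every integer $1\le m\le L$,
\begin{align}
e(a)&\le Cb^2\big(g(a-b)-g(a)\big)+CL^{-2},\label{eq:e}\\
g(a)&\le Cm^2e(a)+C(L/m)\log L.\label{eq:g}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{P:entropy}]
Combining the two inequalities gives $g(a)\le\Gamma(g(a-b)-g(a))+G$, with $\Gamma=Cm^2b^2$ and $G=C(L/m)\log L$. Equivalently,
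\[
g(a)-G\le\frac\Gamma{\Gamma+1}\big(g(a-b)-G\big).
\]
Let $a_i=1+ib$, $k=\lfloor L/(5b)\rfloor$ and $m=\lfloor c\sqrt L/\log^2L\rfloor$, where $c$ is so small that $k/(\Gamma+1)\ge\log L$. Iterating $k$ times gives
\[
g(a_k)\le G+g(1)/L\le C\sqrt L\log^3L .
\]
Hence $g(a_{i-1})-g(a_i)\le g(a_k)/k\le CL^{-1/2}\log^4L$ for some $i\in(k,2k]$. Apply \eqref{eq:e} with $a=a_i\le L/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:apriori}]
We prove the upper bound on $n_U$; the lower bound follows by exchanging the two signs. Put $\delta=\sqrt{\log L/|U|}$. We may assume $\delta\le q/2$, since otherwise the bound is trivial.

On $[1,L]$, couple the chain $\si$ with no input to the $p'$-chain $\si'$, where $p'=p+\delta$. Start both from the same sample of $\Ber_{p'}$, and run them for time $T=2L$. Comparing $\si$ with a stationary copy by Lemma \ref{L:sweep}, we see that the law of $\si_T$ is within $\theta(2L,L)\le e^{-cL}$ of $\mu|_{[1,L]}$.

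Suppose one word is obtained from another by deleting adjacent opposite pairs. Then every sum of consecutive letters of the shorter word is also a sum of consecutive letters of the longer one. So by Lemma \ref{L:word},
\[
n_U(\si_T)-n_U(\si'_T)=\sum_{y\in U}D_T(y)
\]
is a sum of consecutive letters of the input word $w_1$.

The letters $+$ and $-$ of $w_1$ arrive as independent Poisson processes, of rates $\la_-(1-p')/p'\le1$ and $\la_+p'/(1-p')$ respectively. By the choice of $p$, the ratio of these rates is
\[
\Big(\frac{p(1-p')}{p'(1-p)}\Big)^2\le e^{-8\delta}.
\]
If some sum of consecutive letters exceeds an integer $k\ge0$, then the partial sums following some letter $+$ reach $k$. By the gambler's ruin formula, this has probability at most $Te^{-8\delta k}$. For $k=\lceil2\sqrt{|U|\log L}\rceil$, this is at most $2L^{-15}$.

Finally, $\si'_T$ has law $\Ber_{p'}$. Hoeffding's inequality gives $n_U(\si_T')\le p|U|+4\sqrt{|U|\log L}$, except with probability $L^{-18}$. A union bound over $U$ completes the proof.
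\end{proof}

\begin{proof}[Proof of Lemma \ref{L:two}]
For \eqref{eq:e}, let $\Delta$ be the total variation distance between $\nu|_{[a-b,a-1]}$ and the conditional law under $\mu$ of $\si|_{[a-b,a-1]}$ given $\si|_{[a,L]}$. By Pinsker's inequality and the chain rule, $2\E_\mu[\Delta^2]\le g(a-b)-g(a)$. Truncating $l^s_a$ at $b$ gives
\[
|\alpha^a_s-\bar\alpha|\le b\Delta+L\,\mu\big(l_a\ge b\,\big|\,\si|_{[a,L]}\big)+C\max(p,q)^b .
\]
By Lemma \ref{L:apriori}, $\mu(l_a\ge b)\le CL^{-10}$. Now use $\alpha\log(\alpha/\bar\alpha)-\alpha+\bar\alpha\le(\alpha-\bar\alpha)^2/\bar\alpha$.

For \eqref{eq:g}, restrict both measures to $[a,L]$ and put $\psi=\sqrt{d\mu/d\nu}$. It is positive, since the chain on $[1,L]$ is irreducible. Consider a move $\xi\to\xi'$, caused by a clock or by an input. Let $\gamma'$ be its rate in the chain driven by $\alpha^a_\pm$, and let $\gamma$ be its rate in the $p$-chain. From $\log v\le v-1$ we get
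\[
\gamma'\log\frac{\psi(\xi')}{\psi(\xi)}\le\Big(\gamma'\log\frac{\gamma'}{\gamma}-\gamma'+\gamma\Big)+\gamma\Big(\frac{\psi(\xi')}{\psi(\xi)}-1\Big).
\]
Multiply by $\mu(\xi)$, and sum over $\xi$ and all moves. The left side vanishes by the stationarity of $\mu$. The first term on the right gives $e(a)$. Because $\nu$ is stationary for the $p$-chain, the second term gives $-\frac12\sum\nu(\xi)\gamma(\psi(\xi')-\psi(\xi))^2$. Every exchange $\xi\to\xi^{y,y+1}$ of two unequal neighboring spins is a move of rate at least $\la_*$. Therefore
\begin{equation}\label{eq:dirichlet}
\sum_{y=a}^{L-1}\E_\nu\big[(\psi(\xi^{y,y+1})-\psi(\xi))^2\big]\le\frac{2e(a)}{\la_*}.
\end{equation}

We use the logarithmic Sobolev inequality of Yau \cite{Yau}. If $\pi$ is uniform on the configurations of an interval of length at most $m$ with a given number of $+$ spins, and $\E_\pi[f^2]=1$, then
\[
\E_\pi[f^2\log f^2]\le Cm^2\sum_y\E_\pi\big[(f(\xi^{y,y+1})-f(\xi))^2\big],
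\]
where $C$ is an absolute constant and the sum runs over the bonds of the interval.

Divide $[a,L]$ into at most $2L/m$ intervals $U$ of length at most $m$. By the chain rule, $g(a)$ is the relative entropy of the vector $(n_U)$ plus the mean relative entropy conditional on this vector. Conditionally on $(n_U)$, the measure $\nu$ is a product of uniform measures. By tensorization of Yau's inequality and \eqref{eq:dirichlet}, the conditional term is at most $Cm^2e(a)$.

For the other term, we use the standard binomial estimate
\[
-\log\nu(n_U=k)\le\log(|U|+1)+\frac{(k-p|U|)^2}{pq|U|}.
\]
Together with Lemma \ref{L:apriori}, it bounds the relative entropy of $(n_U)$ by
\[
\sum_U\Big(\log(|U|+1)+\frac{\E_\mu[(n_U-p|U|)^2]}{pq|U|}\Big)\le C\frac Lm\log L.\qedhere
\]
\end{proof}

\section{Auxiliary results}\label{S:aux}

\begin{proof}[Proof of Lemma \ref{L:ref}]
We use time reversal, as in the usual proof of Burke's theorem for queues \cite{Kelly}. Write $p_+=p$, $p_-=1-p$ and $\bar s=-s$, so that $p_{\bar s}\alpha_s=p_s\la_s$. The moves of the $p$-chain which change the configuration are, for $k\ge1$,
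\[
\begin{array}{lll}
s^k\bar s\to\bar ss^k&\text{anywhere,}&\text{at rate }\la_s,\\
s^k\to\bar ss^{k-1}&\text{at the right end,}&\text{at rate }\la_s,\\
s^{k-1}\bar s\to s^k&\text{at the left end,}&\text{at rate }\alpha_s .
\end{array}
\]
Compare this chain with its mirror image, in which signals travel to the left. The inverse of a move of the first, second or third kind is a mirror move of the first, third or second kind respectively. Since $p_{\bar s}\alpha_s=p_s\la_s$, each move and its inverse carry the same probability flow under $\Ber_p$. In both chains the total jump rate from $\xi$ is
\[
\sum_{y\in\Lambda}\la_{\xi(y)}+\sum_s\alpha_s\mathbf 1\{\xi\not\equiv s\}.
\]
Hence the flows into and out of each $\xi$ balance. So $\Ber_p$ is stationary, and the time reversal of the stationary chain is its mirror image.

Sites to the right of $I$ do not affect $I$, so we may assume $\max\Lambda=\max I$. In the mirror chain the spins in $I$ then evolve autonomously. Therefore the law of the past of $I$ given $\si_t$ depends only on $\si_t|_I$. As $\si_t$ has a product law, $\si_t|_{\Lambda\setminus I}$ is independent of $\mathcal G_t$.

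At time $t$, make a second copy by resampling the spins in $I$ independently from $\Ber_p$. Run both copies with the same clocks and the same inputs. Given $\mathcal G_t$, the second copy has law $\Ber_p$ at all later times. No lone signal arrives at $\min I$. So by Lemma \ref{L:sweep}, the copies agree at time $t+u$ if $I$ is swept during $(t,t+u]$. This event is independent of $\mathcal G_t$ and has probability $1-\theta(u,|I|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:right}]
Take the driven chain of Lemma \ref{L:restrict} on $[0,x]$, in a stationary coupling with the $\frac12$-chain. Signals of the first chain arrive at $x$ at mean rate at least $\la_*\E_\mu[\min(l_x,x)]$. Each of them is lone or common. By Lemma \ref{L:word}, the mean rate of lone signals at $x$ is at most the total mean input rate, which is at most $\E_\mu[l_0]+1$. The mean rate of common signals is at most the mean rate of signals of the $\frac12$-chain, which is at most $3$. Since $l_x\le\min(l_x,x)+l_0$, the lemma follows.
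\end{proof}

\end{document}
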